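# The low Mach number limit for dissipative Euler flows without dispersion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feireisl, Klingenberg and Markfelder proved that dissipative measure-valued solutions of the compressible Euler equations with ill-prepared data converge to a smooth incompressible flow on $\mathbb R^N$, where sound disperses. We remove the need for dispersion. On a generic smooth bounded domain, convergence holds on the whole life span of the incompressible flow, for regular acoustic data of any size. In two dimensions the result is global in time and needs only bounded vorticity. On the torus the corresponding statement is false. For explicit data we find the exact time at which convergence breaks down, and in three dimensions it breaks down even for bounded entropy solutions.

## 1. Introduction

We study the limit $\varepsilon\to0$ in
$$
\partial_t\rho+\operatorname{div}m=0,\qquad \partial_tm+\operatorname{div}\frac{m\otimes m}{\rho}+\frac{\nabla p(\rho)}{\varepsilon^2}=0,\qquad m\cdot n|_{\partial\Omega}=0. \tag{1.1}
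$$
Here $m=\rho u$ and $N\in\{2,3\}$. The domain $\Omega$ is a smooth bounded domain, the torus $\mathbb T^N=(\mathbb R/2\pi\mathbb Z)^N$, or $\mathbb R^N$. We call the first two the *compact case*. The data are ill-prepared: $((\rho-1)/\varepsilon,u)|_{t=0}$ tends to a general pair $U_0=(\sigma_0,u_0)$.

**Known results.** Feireisl, Klingenberg and Markfelder [FKM] proved convergence of dissipative measure-valued (DMV) solutions on the life span of a smooth incompressible solution in two situations:

- well-prepared data on $\mathbb T^N$;
- ill-prepared data on $\mathbb R^N$ with $U_0\in W^{k,1}\cap W^{k,2}$, $k>2+N/2$.

The later DMV results for ill-prepared data that I know of [FT, NT, CDNT] also rely on dispersion.

Without dispersion, classical solutions were treated by Schochet [Sc] on the torus, and by Secchi [Se] and Cheng [Ch] in bounded domains. Cheng obtains the rate $O(\varepsilon)$ for compatible data in $H^k$, $k>4+N/2$, on a time interval of length comparable to $\|U_0\|_{H^k}^{-1}$. Masmoudi [Ma] treated the inviscid incompressible limit of Navier–Stokes weak solutions on the torus, using a regular solution of an averaged acoustic equation.

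On $\mathbb R^2$, Dutrifoy and Hmidi [DH] obtained flows of bounded vorticity as limits of classical solutions with regularized data. If no energy inequality is imposed, every weak incompressible flow on the torus is a low Mach limit [CVWY].

**What is new.**

1. On generic bounded domains, all DMV solutions converge on the *whole life span* of the incompressible flow, however large the acoustic data (Theorems 1(a) and 2). To my knowledge, no such long-time result was known for ill-prepared inviscid flow in a bounded domain, in any class of solutions.
2. On every bounded domain and on the torus, convergence holds up to a time whose lower bound does not involve the incompressible flow (Theorem 1(b)). For smooth flows on the torus this is the DMV counterpart of [Sc, Ma].
3. In all these results the planar limit may be a Yudovich solution. The same holds on $\mathbb R^N$, where the acoustic data need only have finite energy (Theorem 1(c)).
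4. The ill-prepared theorem of [FKM] does not extend to the torus, and the time restriction in Theorem 1(b) cannot be removed (Theorem 3).

## 2. Setting and results

### Variables and solutions

Let $p\in C[0,\infty)\cap C^2(0,\infty)$ with $p'>0$, normalized by $p'(1)=1$. Define $H$ by $H''=p'/\rho$ and $H(1)=H'(1)=0$. Assume $p\le CH$ for large $\rho$. Put
$$\kappa=p''(1)/2,\qquad \beta=1+\kappa .$$
All laws $p=\rho^\gamma/\gamma$ with $\gamma\ge1$ are allowed, and for them $\beta=(\gamma+1)/2$. (The theorem of [FKM] is stated for $p\in C^1$, but its proof also bounds difference quotients of $H''$.)

We use the following functions of $(\rho,m)$:
$$
U=\Big(\frac{\rho-1}{\varepsilon},m\Big),\qquad Z=(\zeta,z)=\Big(\operatorname{sgn}(\rho-1)\frac{\sqrt{2H(\rho)}}{\varepsilon},\frac m{\sqrt\rho}\Big),\qquad \mathbb F=z\otimes z+k(\rho)\zeta^2I,
$$
where $k(\rho)=(p(\rho)-p(1)-(\rho-1))/(2H(\rho))$. At vacuum, $z=0$ if $m=0$, and $|z|=\infty$ otherwise. The energy density is $|Z|^2/2$.

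The function $H$ is quadratic near $1$ up to a cubic error, and it grows at least linearly. Hence $k$ is bounded and continuous with $k(1)=\kappa$. Also $|\sqrt\rho-1|^2\le CH$ and $\big||\rho-1|-\sqrt{2H}\big|\le CH$. It follows that, for every $\delta>0$,
$$
|U-Z|\le C\varepsilon|Z|^2,\qquad |k(\rho)-\kappa|\le\delta+C_\delta\varepsilon^2|Z|^2. \tag{2.1}
$$

Let $\mathcal H=L^2(\Omega;\mathbb R^{1+N})$, with norm $\|\cdot\|$ and inner product $\langle\cdot,\cdot\rangle$. Let $L(\sigma,m)=(\operatorname{div}m,\nabla\sigma)$, with the boundary condition $m\cdot n=0$. This operator is skew-adjoint, so $S(\tau)=e^{-\tau L}$ is a unitary group.

**Definition.** A *DMV family* on $[0,T]$ consists, for each small $\varepsilon$, of:

- Young measures $Y^\varepsilon_{t,x}$ and $Y^\varepsilon_{0,x}$ in the variables $(\rho,m)$;
- a function $0\le D_\varepsilon\in L^\infty(0,T)$;
- a matrix-valued measure $\mu_\varepsilon$ on $[0,T)\times\overline\Omega$.

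A bar denotes the average with respect to $Y^\varepsilon$. We require
$$
\int_0^T\!\!\int_\Omega\big[\overline U\cdot(\partial_t\Psi+\varepsilon^{-1}L\Psi)+\overline{\mathbb F}:\nabla\varphi\big]+\int\nabla\varphi:d\mu_\varepsilon=-\int_\Omega\overline U(0)\cdot\Psi(0) \tag{2.2}
$$
for all $\Psi=(\psi,\varphi)\in C_c^\infty([0,T)\times\overline\Omega)$ with $\varphi\cdot n=0$. We also require, for a.e. $t$,
$$
\tfrac12\int_\Omega\overline{|Z|^2}(t)+D_\varepsilon(t)\le E_\varepsilon:=\tfrac12\int_\Omega\overline{|Z|^2}(0),\qquad |\mu_\varepsilon|([0,t]\times\overline\Omega)\le\int_0^t\xi D_\varepsilon+\delta_\varepsilon. \tag{2.3}
$$
Here $0\le\xi\in L^1(0,T)$ is fixed and $\delta_\varepsilon\to0$. The family has *limit data* $U_0\in\mathcal H$ if
$$\int_\Omega\overline{|Z-U_0|^2}(0)\to0. \tag{2.4}$$

With $\delta_\varepsilon=0$, these are the solutions in the ill-prepared theorem of [FKM]. For bounded $U_0$, (2.4) is equivalent to the relative-energy condition used there.

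The term $\delta_\varepsilon$ lets the definition cover more. In the compact case it includes finite-energy Navier–Stokes solutions with complete slip and viscosities tending to zero at any rate. Indeed, their viscous stress tends to zero in $L^2$ by the energy inequality.

### The limit objects

Let $P$ be the orthogonal projection onto $\ker L$. Put $Q=I-P$ and $\mathcal A=Q\mathcal H$, and let $\mathbf P$ be the Leray projection. Then $PU_0=(c,v_0)$, where $v_0=\mathbf Pu_0$ and $c$ is the mean of $\sigma_0$. On $\mathbb R^N$ we have $c=0$. The *acoustic data* are $A_0=QU_0$.

Let $v$ solve the incompressible Euler equations on $[0,T]$, with $v\cdot n=0$ and $v(0)=v_0$. We assume one of the following.

- **(S)** $v\in C([0,T];H^s)$ for some $s>1+N/2$.
- **(Y)** $N=2$, $\operatorname{curl}v_0\in L^2\cap L^\infty$, and $v$ is Yudovich's global solution [Yu].

Write $K(t)=(c,v(t))$.

In the compact case, the *frequencies* of $\Omega$ are the numbers $\omega>0$ such that $\omega^2$ is an eigenvalue of $-\Delta$ with Neumann (or periodic) conditions. We call $\Omega$ **non-resonant** if no three frequencies, repetitions allowed, satisfy $\omega+\omega'=\omega''$.

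We have $\mathcal A=\bigoplus_\omega E_\omega$. Here $E_\omega$ consists of the pairs $(\phi,\nabla\phi')$ with $\phi,\phi'$ in the eigenspace of $\omega^2$, and $L^2=-\omega^2$ on $E_\omega$. Let $\mathcal A_{\rm fin}$ be the algebraic sum of the $E_\omega$. Define $\mathcal A^s$ by the norm
$$\|A\|_s^2=\sum_\omega\omega^{2s}\|A_\omega\|^2.$$
This norm is invariant under $S(\tau)$, and $\mathcal A^s\subset H^s$ by elliptic regularity. Membership in $\mathcal A^s$ expresses $H^s$ regularity together with the compatibility conditions of linear acoustics.

For $X\in\mathcal H$ write $S(\tau)X=(\sigma_X,m_X)(\tau)$. Put
$$\mathcal M[f]=\lim_{R\to\infty}\frac1R\int_0^R\!\!\int_\Omega f\,dx\,d\tau.$$
The *averaged acoustic equation* is
$$
\frac d{dt}\langle A,\Phi\rangle=\ell_K(A,\Phi)-\beta\,\mathcal M[\sigma_A^2\,\partial_\tau\sigma_\Phi]\quad(\Phi\in\mathcal A_{\rm fin}),\qquad A(0)=A_0, \tag{2.5}
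$$
where
$$\ell_{(c,w)}(A,\Phi)=2\mathcal M[m_A\cdot(w\cdot\nabla)m_\Phi-\kappa c\,\sigma_A\partial_\tau\sigma_\Phi].$$
A solution is *regular* if $A\in C([0,T];\mathcal A^s)$ for some $s>1+N/2$. On $\mathbb R^N$ we simply set $A(t)=A_0$.

### Results

**Theorem 1.** *Let $U_0\in\mathcal H$, and let $v$ satisfy (S) or (Y) on $[0,T]$. Assume one of the following.*

*(a) We are in the compact case, $A_0\in\mathcal A^s$ for some $s>1+N/2$, and either $\Omega$ is non-resonant or $\beta=0$. In this case (2.5) has a regular solution on $[0,T]$.*

*(b) We are in the compact case and (2.5) has a regular solution on $[0,T]$. This holds whenever $A_0\in\mathcal A^3$ and $|\beta|T\|A_0\|_3\le c_\Omega$, where $c_\Omega>0$ depends only on $\Omega$.*

*(c) $\Omega=\mathbb R^N$.*

*Then every DMV family with limit data $U_0$ satisfies*
$$
\operatorname*{ess\,sup}_{0<t<T}\Big(D_\varepsilon(t)+\int_\Omega\overline{\big|Z-K(t)-S(t/\varepsilon)A(t)\big|^2}\,dx\Big)\to0. \tag{2.6}
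$$
*In particular, $\mathbf P\big(\overline{m/\sqrt\rho}\big)\to v$ in $L^\infty(0,T;L^2(\Omega))$.*

On $\mathbb R^N$ we have $S(\tau)A_0\to0$ in $L^2_{\rm loc}$, so (2.6) contains the conclusion of [FKM].

**Theorem 2.** *Let $\Omega_0\subset\mathbb R^N$ be a smooth bounded domain. Give the space of smooth embeddings $f:\overline{\Omega_0}\to\mathbb R^N$ the $C^\infty$ topology. The embeddings for which $f(\Omega_0)$ is non-resonant form a dense $G_\delta$ set.*

For example, on a generic planar domain, (2.6) holds for every $U_0\in C_c^\infty(\Omega)$ and every $T$.

**Theorem 3.** *Let $p$ be smooth near $1$, let $\beta\ne0$, and put $T_*=1/|\beta|$. On $\mathbb T^N$ take*
$$\rho(0)=1+\varepsilon\sin x_1,\qquad u(0)=\sin x_1\,e_1,$$
*so that $v=0$.*

*(i) If $T<T_*$, then (2.6) holds for every DMV family with these data.*

*(ii) If $T>T_*$, there is a DMV family with these data, with $\delta_\varepsilon=0$ and $\xi$ constant, such that $\mathbf P\overline m\to g(t)\sin x_1\,e_2$ for some $0\not\equiv g\in C_c^\infty(T_*,T)$. This limit does not solve the Euler equations.*

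*(iii) If $T>T_*$ and $N=3$, there are uniformly bounded weak solutions with these data that satisfy the local energy inequality and*
$$\liminf_{\varepsilon\to0}\|\mathbf Pm_\varepsilon\|_{L^2((0,T)\times\mathbb T^3)}>0.$$

Thus, for smooth $p$, convergence on the torus holds on the whole life span for all smooth data if and only if $\beta=0$. We do not decide whether a particular domain, such as the disc, is non-resonant, and we obtain no rate.

The proof of Theorem 1 combines Schochet's filtering [Sc, Ma] with a weak–strong uniqueness argument in the spirit of [BDS]. We first let $\varepsilon\to0$ and only then compare with the expected limit. This order avoids correctors and small divisors, and it allows non-Lipschitz $v$. For related uniqueness results see [DIS].

## 3. The averaged system

Fix $s>1+N/2$ small enough that the regularity assumptions on $v$ and $A$ hold with this exponent. For $X=(\sigma,m)$ and $X'=(\sigma',m')$ put
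$$F(X,X')=\tfrac12(m\otimes m'+m'\otimes m)+\kappa\sigma\sigma'I.$$

In the compact case define
$$
\mathcal X=(\ker L\cap H^s)\oplus\mathcal A^s,\quad [\Phi]=\sup_\tau\|\nabla m_\Phi(\tau)\|_\infty,\quad b(X,X',\Phi)=\mathcal M[F(SX,SX'):\nabla m_\Phi].
$$
The mean exists by almost periodicity. On $\mathbb R^N$ define
$$
\mathcal X=(\ker L\cap H^s)\oplus\mathcal A,\quad [\Phi]=\|\nabla m_{P\Phi}\|_\infty,\quad b(X,X',\Phi)=\int F(PX,PX'):\nabla m_{P\Phi}.
$$
In both cases
$$|b(X,X',\Phi)|\le C\|X\|\|X'\|[\Phi],\qquad[\Phi]\le C\|\Phi\|_{\mathcal X}. \tag{3.1}$$

Let $\mathcal T=(\ker L\cap H^\infty)\oplus\mathcal A_{\rm fin}$. On $\mathbb R^N$, the symbol $\mathcal A_{\rm fin}$ denotes the elements of $\mathcal A$ whose Fourier transform lies in $C_c^\infty(\mathbb R^N\setminus0)$. The space $\mathcal T$ is dense in $\mathcal X$ and in $\mathcal H$. For $\Phi\in\mathcal T$, the orbit $S(\tau)\Phi$ is bounded in every $H^j$.

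**Lemma 4.** *Let $X=(c,w)+A\in\mathcal H$ and $\Phi=(c',w')+A'\in\mathcal X$ be decomposed along $\ker L\oplus\mathcal A$. Then*
$$
b(X,X,\Phi)=\int_\Omega w\otimes w:\nabla w'+\ell_{(c,w)}(A,A')-\beta\mathcal M[\sigma_A^2\partial_\tau\sigma_{A'}], \tag{3.2}
$$
*where the last two terms are absent on $\mathbb R^N$. The form $\ell_{(c,w)}$ is skew-symmetric on $\mathcal A^s$ and vanishes on $E_\omega\times E_{\omega'}$ when $\omega\ne\omega'$. For $V,\Phi\in\mathcal X$,*
$$b(V,V,V)=0,\qquad b(V,V,\Phi)=-2b(V,\Phi,V). \tag{3.3}$$

*Proof.* Formula (3.2) is the definition of $b$ on $\mathbb R^N$. In the compact case we may assume, by (3.1), that $X,\Phi\in\mathcal T$.

The term with no acoustic factor is the first integral in (3.2). Terms with exactly one acoustic factor have mean zero. Since $\nabla m_{A'}$ is symmetric and $\operatorname{div}m_{A'}=-\partial_\tau\sigma_{A'}$, we have $2b((c,w),A,A')=\ell_{(c,w)}(A,A')$.

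It remains to compute $b(A,A,\Phi)$. Write $S(\tau)A=(\sigma,m)=(-\psi_\tau,\nabla\psi)$, where $\psi$ solves the Neumann wave equation. Write $S(\tau)A'=(\sigma',m')$. Then
$$
\operatorname{div}F(SA,SA)=\nabla\big(\tfrac12|m|^2+(\kappa-\tfrac12)\sigma^2\big)-\partial_\tau(\sigma m).
$$
Hence $b(A,A,(c',w'))=0$, and
$$
b(A,A,A')=-\mathcal M\big[\big(\tfrac12|m|^2+(\kappa-\tfrac12)\sigma^2\big)\sigma'_\tau\big]+\mathcal M[\sigma\,m\cdot\nabla\sigma'].
$$

Let $f,g,h$ be solutions of the Neumann wave equation that are trigonometric polynomials in $\tau$. Then $(\Delta-\partial_\tau^2)(fg)=2(\nabla f\cdot\nabla g-f_\tau g_\tau)$ and $\partial_n(fg)=0$. Integration by parts gives
$$\mathcal M[h\,\nabla f\cdot\nabla g]=\mathcal M[h\,f_\tau g_\tau]. \tag{3.4}$$
Apply this with $(f,g,h)=(\psi,\psi,\sigma'_\tau)$ and with $(f,g,h)=(\psi,\sigma',\sigma)$. We get $b(A,A,A')=-(\kappa+1)\mathcal M[\sigma^2\sigma'_\tau]$, which proves (3.2).

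Skew-symmetry of $\ell$ follows by integrating by parts in $x$ and in $\tau$. A product of two different frequencies has mean zero, so $\ell$ vanishes on $E_\omega\times E_{\omega'}$. Finally, each term of (3.2) vanishes when $X=\Phi$. Polarization gives the second identity in (3.3). ∎

**Lemma 5.** *The existence assertions in Theorem 1(a) and (b) hold.*

*Proof.* In case (a) the last term of (2.5) vanishes identically. Indeed, either $\beta=0$, or no combination $\pm\omega\pm\omega'\pm\omega''$ is zero. By Lemma 4 the equation splits into linear ODEs on the spaces $E_\omega$, with continuous skew-symmetric coefficients. Each $\|A_\omega(t)\|$ is therefore constant, and $\sum_\omega A_\omega$ converges in $C([0,T];\mathcal A^s)$.

For (b), take Galerkin approximations in $\bigoplus_{\omega\le\Lambda}E_\omega$ and test with $\Phi=-L^6A=\sum\omega^6A_\omega$. The term $\ell_K$ drops out by Lemma 4. With $\sigma=\sigma_A$, integration by parts in $\tau$ gives
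$$
\tfrac12\tfrac d{dt}\|A\|_3^2=\beta\mathcal M[\sigma^2\partial_\tau^7\sigma]=7\beta\mathcal M[\sigma_\tau(\partial_\tau^3\sigma)^2]\le C_\Omega|\beta|\,\|A\|_3^3 .
$$
Here we used $\|\sigma_\tau\|_\infty\le C_\Omega\|A\|_3$, which holds for $N\le3$.

So $\|A(t)\|_3\le2\|A_0\|_3$ on $[0,T]$ if $c_\Omega$ is small. For each $\Phi\in\mathcal A_{\rm fin}$, the functions $\langle A,\Phi\rangle$ are Lipschitz uniformly in $\Lambda$. A subsequence therefore converges in $C([0,T];\mathcal A^s)$ for $s<3$, and the limit solves (2.5). ∎

**Lemma 6.** *There are Euler solutions $v^n\in C([0,T];H^s)$, $n\ge1$, such that*
$$\sup_t\|v^n-v\|_2\le Ce^{-n},\qquad\sup_t\|\nabla v^n\|_\infty\le Cn.$$

*Proof.* Under (S) take $v^n=v$. Under (Y) we regularize $v_0$ at scale $\delta\le1/2$. If there is no boundary, we mollify $v_0$. In a bounded domain we extend $\varpi=\operatorname{curl}v_0$ by zero, mollify it to $\varpi^\delta$, and set
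$$v_0^\delta=v_0+\nabla^\perp\Delta_D^{-1}(\varpi^\delta-\varpi),$$
where $\Delta_D$ is the Dirichlet Laplacian. In each case $v_0^\delta$ is smooth and $\|v^\delta_0-v_0\|_2\le C\delta$. Its curl is bounded in $L^2\cap L^\infty$, and $\|\nabla\operatorname{curl}v_0^\delta\|_\infty\le C/\delta$.

Let $v^\delta$ be the global smooth solution with these data. We use the classical estimates [Yu, Ka, MB]
$$
\|\nabla v^\delta\|_\infty\le C\log(e+\|\nabla\operatorname{curl}v^\delta\|_\infty),\qquad\|v\|_\infty+\|v^\delta\|_\infty\le C,\qquad \|\nabla v\|_q\le Cq\quad(q\ge2).
$$
The first, together with the transport of vorticity and Gronwall's lemma, gives $\|\nabla v^\delta\|_\infty\le C\log(1/\delta)$ on $[0,T]$.

By the other two, $y=\|v^\delta-v\|_2^2$ satisfies $y'\le Cq\,y^{1-1/q}$ for all $q\ge2$. Hence $y'\le Cy\log(1/y)$ while $y$ is small. This gives $\|v^\delta-v\|_2\le C\delta^\theta$ for some $\theta=\theta(T)\in(0,1]$. Take $\delta=e^{-n/\theta}$. ∎

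## 4. Proof of Theorem 1

It suffices to show that every sequence $\varepsilon\to0$ has a subsequence along which (2.6) holds.

Put $W_\varepsilon(t)=S(-t/\varepsilon)\overline Z(t)$. This is bounded in $L^\infty(0,T;\mathcal H)$. By (2.3), for every $X\in\mathcal H$,
$$
d_\varepsilon(t;X):=D_\varepsilon(t)+\tfrac12\int_\Omega\overline{|Z-S(t/\varepsilon)X|^2}\le E_\varepsilon-\langle W_\varepsilon(t),X\rangle+\tfrac12\|X\|^2. \tag{4.1}
$$
By (2.4), $E_\varepsilon\to\frac12\|U_0\|^2$.

### Step 1. Compactness

Let $\Phi(t)=\sum_j\chi_j(t)\Phi_j$ be a finite sum with $\chi_j$ smooth and $\Phi_j\in\mathcal T$. Test (2.2) with $(\psi_\varepsilon,\varphi_\varepsilon)=S(t/\varepsilon)\Phi(t)$, cut off at time $t$. On $\mathbb R^N$ this test function is allowed by approximation, because $\overline U\in L^\infty_t(L^1+L^2)$ and $\overline{\mathbb F}\in L^\infty_tL^1$.

The singular terms cancel. By (2.1) we may replace $\overline U$ by $\overline Z$ at a cost of $O(\varepsilon)$. Thus, uniformly for a.e. $t$,
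$$
\langle W_\varepsilon,\Phi\rangle(t)-\langle U_0,\Phi(0)\rangle-\int_0^t\langle W_\varepsilon,\partial_t\Phi\rangle=\int_0^t\!\!\int_\Omega\overline{\mathbb F}:\nabla\varphi_\varepsilon+\int_{[0,t]\times\overline\Omega}\nabla\varphi_\varepsilon:d\mu_\varepsilon+o(1). \tag{4.2}
$$

The two integrals on the right have uniformly bounded variation in $t$. Apply Helly's theorem for a countable dense set of time-independent $\Phi$. Along a subsequence, $W_\varepsilon(t)\rightharpoonup W(t)$ in $\mathcal H$ for a.e. $t$.

Put $\mathcal E(t)=\frac12\|U_0\|^2-\frac12\|W(t)\|^2$. Then (4.1), (2.3) and Fatou's lemma give
$$
0\le\limsup_{\varepsilon\to0}d_\varepsilon(t;W(t))\le\mathcal E(t),\qquad\limsup_{\varepsilon\to0}|\mu_\varepsilon|([0,t]\times\overline\Omega)\le\int_0^t\xi\mathcal E. \tag{4.3}
$$

### Step 2. The limit inequality

We claim that, for a.e. $t$,
$$
\Big|\langle W,\Phi\rangle(t)-\langle U_0,\Phi(0)\rangle-\int_0^t\big(\langle W,\partial_t\Phi\rangle+b(W,W,\Phi)\big)\Big|\le C\sup_{[0,T]}[\Phi]\int_0^t(1+\xi)\mathcal E, \tag{4.4}
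$$
with $C$ independent of $\Phi$.

Put $X_\varepsilon=S(t/\varepsilon)W(t)$ and expand the flux around it:
$$
\overline{\mathbb F}=F(X_\varepsilon,X_\varepsilon)+2F(\overline Z-X_\varepsilon,X_\varepsilon)+R_\varepsilon,\qquad |R_\varepsilon|\le C\,\overline{|Z-X_\varepsilon|^2}+C\,\overline{|k(\rho)-\kappa|}\,|X_\varepsilon|^2 .
$$
For a.e. $t$, the last term tends to zero in $L^1(\Omega)$. If $W(t)\in\mathcal T$, this follows from (2.1), since $X_\varepsilon$ is then bounded in $L^2\cap L^\infty$. The general case follows by density, since $k$ is bounded.

So $R_\varepsilon$ is bounded in $L^\infty_tL^1$, and $\limsup\|R_\varepsilon(t)\|_{L^1}\le C\mathcal E(t)$.

*Compact case.* By this bound and (4.3), the contributions of $R_\varepsilon$ and $\mu_\varepsilon$ to (4.2) are bounded in the limit by the right side of (4.4).

For fixed $t$, the cross term can be written as
$$
\int_\Omega F(\overline Z-X_\varepsilon,X_\varepsilon):\nabla\varphi_\varepsilon=\big\langle W_\varepsilon(t)-W(t),\,S(-t/\varepsilon)G(t/\varepsilon)\big\rangle.
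$$
Here $G(\tau)$ is a pointwise bilinear expression in $S(\tau)W(t)$ and $\nabla m_{\Phi(t)}(\tau)$.

Since $L$ has pure point spectrum, the orbit under $S$ of a compact subset of $\mathcal H$ is relatively compact. Also, $\nabla m_{\Phi(t)}(\tau)$ stays in a bounded finite-dimensional subset of $L^\infty$. Hence $\{S(-\tau)G(\tau):\tau\in\mathbb R\}$ is relatively compact in $\mathcal H$. The cross term therefore tends to zero for a.e. $t$, and it is uniformly bounded.

Finally,
$$\int_0^t\!\!\int_\Omega F(X_\varepsilon,X_\varepsilon):\nabla\varphi_\varepsilon\to\int_0^tb(W,W,\Phi).$$
If $QW$ involves only finitely many frequencies, this is the Riemann–Lebesgue lemma. In general we truncate $QW$ in $L^2(0,T;\mathcal H)$, and the error is small uniformly in $\varepsilon$. This proves (4.4) in the compact case.

*Whole space.* By stationary phase, $\|S(\tau)A'\|_{W^{1,\infty}}\to0$ as $\tau\to\infty$, for each $A'\in\mathcal A_{\rm fin}$. On $[0,t_0]\times\mathbb R^N$, the total mass of $\overline{\mathbb F}$ and $\mu_\varepsilon$ is at most $C\int_0^{t_0}(1+\xi)+\delta_\varepsilon$. Hence in (4.2) we may replace $\varphi_\varepsilon$ by $\varphi=m_{P\Phi}$, with an error $o(1)$. The terms with $R_\varepsilon$ and $\mu_\varepsilon$ are then bounded as before.

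The same decay and a density argument give $\big\||\nabla\varphi|\,S(t/\varepsilon)QW(t)\big\|\to0$ for a.e. $t$. So the remaining flux term equals
$$\int_0^t\!\!\int\big(2F(\overline Z,PW)-F(PW,PW)\big):\nabla\varphi+o(1).$$
Multiplying (2.2) by $\varepsilon$ shows that every weak-$*$ limit of $\overline Z$ in $L^\infty_t\mathcal H$ takes values in $\ker L$. Since $P\overline Z=PW_\varepsilon$, this limit is $PW$. This proves (4.4) on $\mathbb R^N$.

By (3.1) and density, (4.4) extends to all $\Phi\in C([0,T];\mathcal X)\cap W^{1,1}(0,T;\mathcal H)$.

### Step 3. Identification of the limit

Put $V=K+A$, $K^n=(c,v^n)$ and $V^n=K^n+A$. By Lemma 6, $[V^n]\le Cn$ and $\|V^n-V\|\le Ce^{-n}$. For $\Phi\in\mathcal T$, the Euler equations for $v^n$, equation (2.5) and Lemma 4 give
$$
\frac d{dt}\langle V^n,\Phi\rangle=b(V^n,V^n,\Phi)+\ell_{K-K^n}(A,Q\Phi)=-2b(V^n,\Phi,V^n)-\ell_{K-K^n}(Q\Phi,A). \tag{4.5}
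$$
The last term is absent on $\mathbb R^N$. In the compact case it is at most $Ce^{-n}\|\Phi\|$, because $[A]$ is bounded.

Thus $V^n$ is Lipschitz with values in $\mathcal H$, and the last expression in (4.5) gives $\langle\partial_tV^n,\Phi\rangle$ for every $\Phi\in\mathcal H$. Taking $\Phi=V^n$ shows that $\|V^n\|$ is constant. Taking $\Phi=W$ and using (3.3) gives
$$
\langle W,\partial_tV^n\rangle+b(W,W,V^n)=b(W-V^n,W-V^n,V^n)+O(e^{-n}).
$$

Define
$$r_n=\mathcal E+\tfrac12\|W-V^n\|^2=\tfrac12\|U_0\|^2-\langle W,V^n\rangle+\tfrac12\|V^n\|^2.$$
Inequality (4.4) with $\Phi=V^n$, together with (3.1), yields
$$r_n(t)\le Ce^{-n}+Cn\int_0^t(1+\xi)r_n .$$

Let $r=\mathcal E+\frac12\|W-V\|^2$, so that $|r-r_n|\le Ce^{-n}$. The function $y(t)=\int_0^t(1+\xi)r$ then satisfies
$$y'\le C_1n(1+\xi)(e^{-n}+y)$$
for every $n\ge1$, with $C_1$ independent of $n$. If $y(t_0)=0$, then
$$y(t)\le\exp\Big(-n+C_1n\int_{t_0}^t(1+\xi)\Big).$$
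Letting $n\to\infty$ gives $y(t)=0$ as long as $C_1\int_{t_0}^t(1+\xi)\le\frac12$. Finitely many such steps cover $[0,T]$. Hence $W=V$ and $\mathcal E=0$ a.e.

### Step 4. Uniformity in time

By (4.3), $D_\varepsilon\to0$ a.e. By (2.3), the total mass of $\mu_\varepsilon$ then tends to zero.

Fix $\Phi\in\mathcal T$. By (4.2), the functions $\langle W_\varepsilon,\Phi\rangle$ are uniformly within $o(1)$ of an equi-Lipschitz family. They converge a.e. to $\langle V,\Phi\rangle$, and therefore also in $L^\infty(0,T)$.

Since $V([0,T])$ is compact in $\mathcal H$, it follows that $\langle W_\varepsilon,V\rangle\to\|V\|^2=\|U_0\|^2$ in $L^\infty(0,T)$. Inequality (4.1) with $X=V(t)$ now gives (2.6).

The last assertion of the theorem follows from Jensen's inequality, since $m_A$ is a gradient. ∎

## 5. Proof of Theorem 2

Generic simplicity of Neumann eigenvalues is due to Henry [He], as is the idea of using the top-order part of a second shape variation. Generic rational independence of Dirichlet eigenvalues is proved in [PS]. Neither statement gives the condition on square roots of Neumann eigenvalues that we need.

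The embeddings form an open subset of a Fréchet space, and hence a Baire space. By the min–max principle, the ordered frequencies depend continuously on the embedding. It therefore suffices to show that no relation $\omega_i+\omega_j=\omega_k$ holds on a nonempty open set $\mathcal O$. Suppose that one does.

### Standard facts

We use the following perturbation formulas [He]. For $h\in C^\infty(\partial\Omega)$, choose a smooth vector field $X$ equal to $hn$ on $\partial\Omega$, and put $\Omega_t=(\mathrm{id}+tX)\Omega$.

Let $\lambda$ be an eigenvalue with orthonormal eigenbasis $(\phi_a)$. It splits into analytic branches, whose derivatives at $t=0$ are the eigenvalues of the matrix
$$\int_{\partial\Omega}(\nabla\phi_a\cdot\nabla\phi_b-\lambda\phi_a\phi_b)\,h. \tag{5.1}$$

If $\lambda$ is simple, the normalized eigenfunction, pulled back to $\overline\Omega$, depends smoothly on $t$. Its derivative $\dot\phi$ at fixed $x$ satisfies
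$$
(\Delta+\lambda)\dot\phi=-\dot\lambda\phi,\qquad\partial_n\dot\phi=\nabla\phi\cdot\nabla_{\partial\Omega}h-h\,\nabla^2\phi(n,n),\qquad\int_\Omega\phi\dot\phi=-\tfrac12\int_{\partial\Omega}h\phi^2. \tag{5.2}
$$

Finally, a Neumann eigenfunction cannot vanish on all of $\partial\Omega$. Otherwise its extension by zero would be a compactly supported eigenfunction on $\mathbb R^N$.

### Step 1. Reduction to simple eigenvalues

The multiplicity of $\lambda=\omega_i^2$ is upper semicontinuous. It is therefore locally constant near a point of $\mathcal O$ at which it is minimal. At such a point, (5.1) is a scalar matrix for every $h$.

If the multiplicity were at least two, the function $f=\phi_1+\mathrm i\phi_2$ would satisfy $\nabla f\cdot\nabla f=\lambda f^2$ on $\partial\Omega$. At a maximum point of $|f|$ on $\partial\Omega$, we have $f\neq0$ and the vector $\nabla f/f$ is purely imaginary. This gives $\lambda\le0$, a contradiction.

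After shrinking $\mathcal O$, we may thus assume that all three eigenvalues are simple. Relabel the frequencies so that $\omega_1+\omega_2=\omega_3$, with eigenfunctions $\phi_1,\phi_2,\phi_3$. The first two may coincide.

Put $(c_1,c_2,c_3)=(1,1,-1)$. By (5.1), for every domain in $\mathcal O$,
$$
G:=\sum_ac_a\big(\omega_a^{-1}|\nabla\phi_a|^2-\omega_a\phi_a^2\big)=0\quad\text{on }\partial\Omega. \tag{5.3}
$$

### Step 2. The second variation

Let $D_a=\nabla\phi_a\cdot\nabla$. By the Neumann condition, this is a tangential vector field on $\partial\Omega$.

Let $\mathcal N$ be the Neumann-to-Dirichlet map of $1-\Delta$. It is a classical pseudodifferential operator of order $-1$ on $\partial\Omega$, with principal symbol $|\theta|^{-1}$ [Ta, Ch. 7, §11].

By (5.1), (5.2) and the Fredholm alternative,
$$|\dot\omega_a|+\|\dot\phi_a\|_{H^1(\Omega)}\le C\|h\|_{H^{1/2}(\partial\Omega)}.$$
Subtract from $\dot\phi_a$ the solution of $(1-\Delta)w=0$, $\partial_nw=D_ah$. By (5.2) and $H^2$ regularity, the difference has $H^2(\Omega)$ norm at most $C\|h\|_{H^{1/2}}$. Thus
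$$\|\dot\phi_a-\mathcal ND_ah\|_{H^{3/2}(\partial\Omega)}\le C\|h\|_{H^{1/2}}.$$

Now differentiate (5.3) along $\Omega_t$. On $\partial\Omega$ we obtain
$$
2\sum_a\frac{c_a}{\omega_a}D_a\dot\phi_a=-h\,\partial_nG+\sum_ac_a\Big(2\omega_a\phi_a\dot\phi_a+\dot\omega_a\big(\omega_a^{-2}|\nabla\phi_a|^2+\phi_a^2\big)\Big).
$$
The right side has $H^{1/2}$ norm at most $C\|h\|_{H^{1/2}}$. So the operator $\sum_ac_a\omega_a^{-1}D_a\mathcal ND_a$, which has order one, is bounded on $H^{1/2}(\partial\Omega)$. Its principal symbol must vanish:
$$\sum_ac_a\omega_a^{-1}(\nabla\phi_a\cdot\theta)^2=0\qquad\text{for all tangential }\theta.$$

Summing over an orthonormal tangent frame shows that the two parts of (5.3) vanish separately. For $f_a=\sqrt{\omega_a}\,\phi_a|_{\partial\Omega}$, with gradients taken on $\partial\Omega$, this says
$$
f_3^2=f_1^2+f_2^2,\qquad|\nabla f_3|^2=\frac{\omega_3^2}{\omega_1^2}|\nabla f_1|^2+\frac{\omega_3^2}{\omega_2^2}|\nabla f_2|^2 .
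$$

The first identity implies $|\nabla f_3|^2\le|\nabla f_1|^2+|\nabla f_2|^2$. Where $f_3\ne0$, differentiate it and use the Cauchy–Schwarz inequality. Where $f_3=0$, all three functions vanish, and applying the boundary Laplacian gives equality.

Since $\omega_3>\omega_1$ and $\omega_3>\omega_2$, we conclude that $\nabla f_1=\nabla f_2=0$.

### Step 3. The contradiction

We have shown that $\phi=\phi_1$ is locally constant on the boundary of *every* domain in $\mathcal O$. Put $\lambda=\omega_1^2$.

On $\partial\Omega$ we then have $\nabla\phi=0$ and $\nabla^2\phi(n,n)=\Delta\phi=-\lambda\phi$. Differentiating the boundary values along $\Omega_t$ shows that $\dot\phi$ is also locally constant on $\partial\Omega$. By (5.2), $\partial_n\dot\phi=\lambda\phi h$.

The smooth functions $w$ with $(\Delta+\lambda)w\in\mathbb R\phi$ and locally constant boundary values form a finite-dimensional space. Hence $\{\phi h:h\in C^\infty(\partial\Omega)\}$ is finite-dimensional. This is impossible, because $\phi$ is a nonzero constant on some component of $\partial\Omega$. ∎

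## 6. Proof of Theorem 3

### Proof of (i)

Let $a$ solve Burgers' equation
$$a_t+\beta aa_y=0,\qquad a(0,y)=\sin y. \tag{6.1}$$
It is smooth for $t<T_*$, and $\min_y\beta a_y=-|\beta|/(1-|\beta|t)$.

Put $A=(a,ae_1)(t,x_1)$. Then $\sigma_A=a(t,x_1-\tau)$, so $\partial_t\sigma_A=\beta\sigma_A\partial_\tau\sigma_A$. By (3.4) with $h=1$,
$$\langle\partial_tA,\Phi\rangle=2\mathcal M[\sigma_\Phi\,\partial_t\sigma_A]=-\beta\mathcal M[\sigma_A^2\partial_\tau\sigma_\Phi].$$
Since $K=0$, this is (2.5), and Theorem 1(b) applies.

### Planar solutions

Fix $T_*<t_1<T$. We use Glimm's theorem for strictly hyperbolic, genuinely nonlinear $2\times2$ systems [Gl; Da, Ch. 13]:

> If $\|\mathbf U_0-\mathbf U_*\|_\infty(1+TV\,\mathbf U_0)$ is small enough, where $\mathbf U_*$ is a constant state, then the random choice scheme produces a global weak solution. It satisfies the entropy inequalities for convex entropies, and $\|\mathbf U(t)-\mathbf U_*\|_\infty$ and $TV\,\mathbf U(t)$ are at most a constant times their initial values.

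In the variables $(\rho,\varepsilon m)$ and the time $t/\varepsilon$, the one-dimensional system (1.1) does not depend on $\varepsilon$. It is genuinely nonlinear near $(1,0)$ because $\beta\ne0$.

Cut the data off outside an interval of length $C(1+T)/\varepsilon$. The resulting data have amplitude $O(\varepsilon)$ and total variation $O(1)$, so the theorem applies for small $\varepsilon$.

Use cells whose width divides the period, and one sampling value per time step. If $C$ is large, finite speed of propagation shows that the solution is periodic on a central interval of length $1/\varepsilon$, up to time $T/\varepsilon$. Its variation per period is therefore $O(\varepsilon)$.

In the original variables we obtain periodic entropy solutions $(\rho,u)(t,x)$ on $[0,T]$. With $\sigma=(\rho-1)/\varepsilon$, they satisfy
$$\|(\sigma,u)(t)\|_\infty+TV_{\mathbb T}(\sigma,u)(t)\le C. \tag{6.2}$$

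The energy, its flux and the dissipation measure are
$$
\eta_0=\tfrac12\rho u^2+\varepsilon^{-2}H,\qquad q_0=\tfrac12\rho u^3+\varepsilon^{-2}\rho H'u,\qquad\nu_\varepsilon=-(\partial_t\eta_0+\partial_xq_0)\ge0.
$$

**Lemma 7.** *There is $\delta>0$ such that $\nu_\varepsilon((0,t_1)\times\mathbb T)\ge\delta$ for all small $\varepsilon$.*

*Proof.* Suppose that this mass tends to zero along a sequence. The system has the further entropy pair
$$
\eta_1=\sigma u,\qquad q_1=\varepsilon^{-1}\Big((\rho-\tfrac12)u^2+\varepsilon^{-2}\big((\rho-1)H'-H\big)\Big).
$$
It is obtained by subtracting the equation for $u$ from the equation for $\rho u$ and dividing by $\varepsilon$.

Both entropies $2\eta_0\pm\eta_1$ are convex in the conserved variables near the constant state. Hence $|\partial_t\eta_1+\partial_xq_1|\le2\nu_\varepsilon$. Since $\eta_0-\eta_1=\frac12(u-\sigma)^2+O(\varepsilon)$ and $u=\sigma$ initially, we get $u-\sigma\to0$ in $L^\infty(0,t_1;L^2)$.

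Pass to the moving coordinate $y=x-t/\varepsilon$. Adding the two equations gives the exact identity
$$\partial_t(\sigma+\rho u)+\partial_y\big(\rho u^2+k(\rho)\zeta^2\big)=0.$$
With (6.2), this shows that $\frac12(\sigma+\rho u)$ is bounded in $L^\infty_tBV\cap\mathrm{Lip}_tL^1$. A subsequence converges in $C([0,t_1];L^1)$ to a function $a\in L^\infty\cap BV$. Both $\sigma$ and $u$ converge to $a$, and $a$ is a weak solution of (6.1).

In the moving frame, the entropy $\eta=\eta_0+\eta_1$ has flux $q_0+q_1-\eta/\varepsilon$. Taylor expansion, with $H'''(1)=2\kappa-1$, gives
$$
q_0+q_1-\frac\eta\varepsilon=\tfrac12u^3+\tfrac12\sigma u^2+(\kappa+\tfrac12)\sigma^2u+\tfrac{2\kappa-1}6\sigma^3+O(\varepsilon).
$$
This tends to $\frac43\beta a^3$, while $\eta\to2a^2$. The entropy production tends to zero, so
$$(a^2)_t+\tfrac23\beta(a^3)_y=0.$$

The Rankine–Hugoniot conditions for this equation and for (6.1) together exclude jumps. By the $BV$ chain rule, $a$ conserves all smooth entropies. Hence both $a(t,y)$ and $a(t_1-t,-y)$ are entropy solutions of Burgers' equation.

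Oleinik's inequality for the second solution gives $\beta a_y\ge-1/(t_1-t)$. By uniqueness, the first solution is the classical one for $t<T_*$, so $\min\beta a_y\to-\infty$ as $t\uparrow T_*$. Since $T_*<t_1$, this is a contradiction. ∎

### Proof of (ii)

Choose $0\not\equiv g\in C_c^\infty(t_1,T)$, small and independent of $\varepsilon$. Let $Y^\varepsilon$ be the Dirac mass at
$$\big(\rho,\ \rho u\,e_1+g(t)\sin x_1\,e_2\big).$$
Let $\mu_\varepsilon$ have the density
$$(\mu_\varepsilon)_{12}=(\mu_\varepsilon)_{21}=g'\cos x_1-ug\sin x_1,$$
with all other entries zero. Then (2.2) holds.

Take $D_\varepsilon=\frac\delta2\mathbf 1_{(t_1,T)}$. By Lemma 7, the energy inequality holds if $\|g\|_\infty$ is small enough. The density of $\mu_\varepsilon$ is uniformly bounded and vanishes for $t\le t_1$. So the second condition in (2.3) holds with $\delta_\varepsilon=0$ and a constant $\xi$.

Finally, conservation of momentum gives $\mathbf P\overline m=\frac\varepsilon2e_1+g\sin x_1\,e_2$. This proves (ii).

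### Proof of (iii)

Fix $\varepsilon$. We return the energy dissipated at shocks to the fluid layers that cross them, as transverse motion.

*Building block.* The convex integration of De Lellis and Székelyhidi [DS], in the form of [CDK, Lemma 3.7], gives the following. For every open set $O\subset\mathbb R\times\mathbb R^2$ there is a bounded field $w_0$ with
$$|w_0|=\mathbf 1_O\ \text{ a.e.},\qquad\operatorname{div}w_0=0,\qquad \partial_tw_0+\operatorname{div}\big(w_0\otimes w_0-\tfrac12\mathbf 1_OI\big)=0.$$
Take $O=(0,1)\times(0,2\pi)^2$ and periodize in $x'=(x_2,x_3)$. We obtain a Borel field $w_0$ on $\mathbb R\times\mathbb T^2$, with $|w_0|=\mathbf 1_{(0,1)}(t)$ a.e., that solves
$$\partial_tw+\operatorname{div}_{x'}(w\otimes w)=0,\qquad\operatorname{div}_{x'}w=0. \tag{6.3}$$

For $\lambda>0$ and $j\in\mathbb N$, the field $\lambda w_0(\lambda j(t-t'),jx')$ also solves (6.3). It lives on a time interval of length $1/(\lambda j)$.

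Any bounded interval $J$ is exhausted by consecutive intervals of this kind, if at each stage we take the least $j$ that fits. Summing gives a solution of (6.3) with $|w|=\lambda\mathbf 1_J(t)$. It depends measurably on $\lambda$ and on the endpoints of $J$.

*Available energy.* Let $\alpha(t,x_1)$ be the mass coordinate, defined by $d\alpha=\rho\,dx_1-\rho u\,dt$. The map $(t,x_1)\mapsto(t,\alpha)$ is a bi-Lipschitz bijection of $[0,T]\times\mathbb T$. Let $\tilde\nu$ be the image of $\nu_\varepsilon$ under this map.

By the $BV$ chain rule, $\tilde\nu$ is carried by the jump set of the solution, and it is absolutely continuous with respect to length. The jump set is countably rectifiable. Along it, the Rankine–Hugoniot conditions give
$$\Big(\frac{d\alpha}{dt}\Big)^2=-\frac{p(\rho_+)-p(\rho_-)}{\varepsilon^2(1/\rho_+-1/\rho_-)}>0.$$
So, up to a set of zero length, the jump set is covered by countably many $C^1$ graphs $t=\gamma_i(\alpha)$. Therefore
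$$\tilde\nu=\sum_id_i(\alpha)\,\delta_{\gamma_i(\alpha)}(dt)\,d\alpha$$
with Borel functions $d_i\ge0$.

For a large integer $M$ put
$$\Gamma(t,\alpha)=\sum_{i\le M}\min(d_i(\alpha),M)\,\mathbf 1_{\{t>\gamma_i(\alpha)\}}.$$
Then $\Gamma=0$ for $t\le0$, and $0\le\partial_t\Gamma\le\tilde\nu$. By Lemma 7, we can choose $M$ so that $\int\Gamma(t_1,\alpha)\,d\alpha\ge\delta/2$.

For each $\alpha$, the function $\Gamma(\cdot,\alpha)$ is a step function with finitely many steps. The building block therefore gives a bounded measurable field $w(t,\alpha,x')$ with three properties:

- it solves (6.3) for each $\alpha$;
- it vanishes for $t<0$;
- it satisfies $|w|^2=2\Gamma$ a.e. for $t<T$.

*The solution.* Keep the density $\rho(t,x_1)$ and take the velocity
$$\mathbf u=\big(u(t,x_1),\,w(t,\alpha(t,x_1),x')\big).$$
For any bounded function $f(t,\alpha)$, the change of variables turns the distribution $\partial_t(\rho f)+\partial_1(\rho uf)$ into $\partial_tf$. The transverse momentum equations thus reduce to (6.3).

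In the equations for mass, axial momentum and energy, the transverse flux is $w$ multiplied by a function of $(t,x_1)$. Its divergence in $x'$ vanishes. Hence $(\rho,\mathbf u)$ is a weak solution with the given data.

Its energy production is
$$\partial_t(\eta_0+\rho\Gamma)+\partial_1(q_0+\rho u\Gamma),$$
which corresponds to $-\tilde\nu+\partial_t\Gamma\le0$. This is the local energy inequality.

The field $(0,\rho w)$ is solenoidal and orthogonal to $\rho ue_1$. Therefore
$$\|\mathbf P(\rho\mathbf u)(t)\|_2^2\ge\|\rho w(t)\|_2^2\ge c\,\delta\qquad\text{for a.e. }t\in(t_1,T),$$
with $c>0$ independent of $\varepsilon$.

The bounds in (iii) are meant in the following sense. Each solution is bounded uniformly in $(t,x)$, and its density and total energy are bounded uniformly in $\varepsilon$. We do not claim a bound on $\|w\|_\infty$ that is independent of $\varepsilon$. Since $\rho\to1$ uniformly and the energy is bounded, $m-m/\sqrt\rho\to0$ in $L^\infty_tL^2$. So the conclusion of Theorem 1 fails for these solutions. ∎
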